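\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\NH}{\mathrm{NH}}
\DeclareMathOperator{\Aut}{Aut}

\title[Automorphisms of Archdeacon embeddings]{Archdeacon embeddings: a short proof that their automorphism group is almost always cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-Heffter array over $\Z_v$ with compatible orderings defines a biembedding of the complete multipartite graph $K_{\frac vt\times t}$. Costa proved that, if $t$ is fixed and the $N=\frac{v-t}{2}$ entries are placed at random, the full automorphism group of this embedding is $\Z_v$ with probability $1-O(1/N)$.

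We give a short, self-contained proof. A count of cosets shows that, for $v\geq 2t^2$, an embedding with a larger group has an automorphism $x\mapsto ux$ with $u\neq1$. An array with a given symmetry of this kind is determined by the positions of three quarters of its entries. The error term thereby improves to $8N^2/\lceil N/4\rceil!$. As an application we obtain $(1-o(1))\,2^{N-2}(N-1)!/\phi(v)$ non-isomorphic biembeddings, where $\phi$ is Euler's function.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{partially filled array} is a matrix in which cells may be left empty. Archdeacon \cite{A} used a class of such arrays, the Heffter arrays, to construct face $2$-colorable embeddings (\emph{biembeddings}) of complete graphs in orientable surfaces. His construction was extended to relative Heffter arrays in \cite{CPP} and to non-zero sum Heffter arrays in \cite{CDFP}; see \cite{PD} for a survey. The following common generalization is due to Costa \cite{C}.

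\begin{defin}
Let $t$ be a positive divisor of $2nk$, put $v=2nk+t$, and write $J$ for the subgroup of order $t$ in $\Z_v$. A \emph{quasi-Heffter array} $\QH_t(m,n;h,k)$ is an $m\times n$ partially filled array over $\Z_v$ such that:
\begin{itemize}
\item[(a)] there are $h$ entries in every row and $k$ in every column,
\item[(b)] the entries and their negatives list $\Z_v\setminus J$ without repetition.
\end{itemize}
It is a \emph{non-zero sum Heffter array} $\NH_t(m,n;h,k)$ if no row or column has sum $0$.
\end{defin}

Together with compatible orderings of its rows and columns, such an array gives a biembedding of $K_{\frac vt\times t}$, the complete multipartite graph with $v/t$ parts of size $t$. The translations of $\Z_v$ are automorphisms of this embedding, and Costa and Mella \cite{CM} showed that there can be others. The main result of \cite{C} (Theorems 3.12 and 3.14) says that this is rare. For $t$ fixed and $h,k\geq3$, a random arrangement of given entries in given cells produces a further automorphism with probability $O(1/(nk))$, and the same holds among non-zero sum arrays. The proof in \cite{C}, the only one we know of, compares the faces at a vertex with their images. It rests on three lemmas that estimate conditional probabilities, with cases according to the orientation, the parity of a shift and the number of exceptional cells.

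Our proof first reduces the problem, deterministically, to automorphisms of the form $x\mapsto ux$. One count then handles all of them. For complete graphs ($t=1$) such a reduction is implicit in Korzhik and Voss \cite{KV}, see \cite[Theorem 3.4]{C}. The new ingredient is Proposition \ref{prop:mult}, which provides one for multipartite graphs. Its tools are standard: the normalizer of the regular subgroup is used for Cayley graphs in \cite{BG}, abelian regular subgroups of map groups are studied in \cite{CJT}, and the count of cosets is the one familiar from Sylow theory.

Also close is the theorem of Spiga and Sterzi \cite{SS} that almost all Cayley maps of a large group have no orientation preserving automorphisms besides the translations. It does not cover the present setting, since Archdeacon embeddings are a vanishing fraction of all Cayley maps. Like them, we list the possible symmetries and count the rotations that admit each one. Their list comes from Lubotzky's enumeration of finite groups, whereas ours consists of the units of $\Z_v$.

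Section 2 recalls the embedding. In Section 3 we prove both of Costa's theorems, with an error term that decays faster than exponentially and is uniform for $t\leq\sqrt{v/2}$. Sections 4 and 5 contain the application: we exhibit compatible orderings, and then recover the lower bounds of \cite{C} on the number of non-isomorphic embeddings with an extra exponential factor. No result of \cite{C} is assumed.

\section{The Archdeacon Embedding}
Throughout the paper $h,k\geq3$, and we write
\[N=nk=mh,\qquad q=v/t,\qquad S=\Z_v\setminus J.\]
The graph $K_{q\times t}$ has vertex set $\Z_v$, and its oriented edges are the pairs $(x,x+a)$ with \emph{difference} $a\in S$. Since $J$ is a proper subgroup, $S$ contains all the units of $\Z_v$. In particular $1\in S$ and $\phi(v)\leq|S|=2N$.

We use the combinatorial description of cellular embeddings in orientable surfaces, see \cite{GT}.

\begin{defin}
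An \emph{embedding} of a connected graph $\Gamma$ is a pair $\Pi=(\Gamma,\rho)$, where the \emph{rotation} $\rho$ is a permutation of the oriented edges that acts as a single cycle on those leaving any given vertex. The \emph{faces} of $\Pi$ are the cycles of the permutation $(x,y)\mapsto\rho(y,x)$.
\end{defin}

Let $A$ be a $\QH_t(m,n;h,k)$. We denote by $\E(A)$ its set of entries and by $B$ its \emph{skeleton}, the set of filled cells. Let $\alpha_r$ and $\alpha_c$ be permutations of $B$ whose orbits are, respectively, the rows and the columns. They are \emph{compatible orderings} if $\alpha_c\circ\alpha_r$ is an $N$-cycle. We write $\omega_r$ and $\omega_c$ for the permutations they induce on $\E(A)$.

\begin{defin}[\cite{A,C}]
Given compatible orderings, the \emph{Archdeacon embedding} $\Pi_A=(K_{q\times t},\rho)$ is defined by
\begin{equation}\label{eq:rho}
\rho(x,x+a)=(x,x+\rho_0(a))\qquad(x\in\Z_v,\ a\in S),
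\end{equation}
where
\begin{equation}\label{eq:rho0}
\rho_0(a)=-\omega_r(a),\qquad \rho_0(-a)=\omega_c(a)\qquad(a\in\E(A)).
\end{equation}
\end{defin}

\begin{rem}\label{rem:index}
Fix a cell $c\in B$ once and for all. Let $x_0$ be its entry and put $x_i=\rho_0^i(x_0)$. By \eqref{eq:rho0}, $x_{2j}$ is the entry in the cell $(\alpha_c\alpha_r)^j(c)$, and $-x_{2j+1}$ is the entry in the cell $\alpha_r(\alpha_c\alpha_r)^j(c)$. By compatibility,
\[\rho_0=(x_0,x_1,\dots,x_{2N-1})\]
is thus a single cycle on $S$, alternating between $\E(A)$ and $-\E(A)$, and $\rho$ is a rotation.

We call $i\in\Z_{2N}$ the \emph{index} of $x_i$. Each cell corresponds to two indices, those of its entry and of the negative of its entry, and \emph{this correspondence does not depend on how $B$ is filled}. Hence the index of $x$ determines the index of $-x$, and the sequence $(x_i)$ determines $A$.
\end{rem}

\begin{rem}\label{rem:faces}
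Let $a\in\E(A)$. Along a face, the difference $a$ is followed by $\omega_c(a)$, and $-a$ is followed by $-\omega_r(a)$. So the differences of a face run repeatedly through a column, or through the negatives of a row. Its length is $k\lambda$ or $h\lambda$ respectively, where $\lambda$ is the additive order of the sum of that column or row. Every edge lies on one face of each kind, so $\Pi_A$ is a biembedding. The faces will be needed only in Section 5.
\end{rem}

\section{On the Automorphism Group}
In this section we show that $\Pi_A$ almost always has no automorphisms other than the translations.

\begin{defin}
An \emph{isomorphism} from $(\Gamma,\rho)$ to $(\Gamma',\rho')$ is a graph isomorphism $\sigma$ such that $\sigma\circ\rho=(\rho')^{\varepsilon}\circ\sigma$ on oriented edges, for some $\varepsilon\in\{1,-1\}$. It is \emph{orientation preserving} if this holds with $\varepsilon=1$.
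\end{defin}

The orientation preserving automorphisms of $\Pi$ form a subgroup $\Aut^+(\Pi)$ of the full automorphism group $\Aut(\Pi)$. It has index at most $2$, so it is normal. By \eqref{eq:rho}, $\Aut^+(\Pi_A)$ contains the group $T\cong\Z_v$ of translations $\tau_g\colon x\mapsto x+g$. A unit $u$ of $\Z_v$ is a \emph{multiplier} of $\Pi_A$ if $\mu_u\colon x\mapsto ux$ belongs to $\Aut(\Pi_A)$.

We need three standard facts (cf. \cite{BW,KV}), which we give with their proofs.
\begin{itemize}
\item[(F1)] \emph{$\Aut^+(\Pi)$ acts freely on the oriented edges.} An element fixing $(x,y)$ fixes $(y,x)$ and, as it commutes with $\rho$, every oriented edge leaving $x$. By connectedness it is the identity.
\item[(F2)] \emph{A permutation $\sigma$ of $\Z_v$ that normalizes $T$ equals $\tau_{\sigma(0)}\mu_u$ for some unit $u$.} Indeed, $\sigma\tau_1\sigma^{-1}$ is a generator $\tau_u$ of $T$, so $\sigma(x+1)=\sigma(x)+u$ for all $x$.
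\item[(F3)] \emph{If $\mu_u$ is an isomorphism from $\Pi_A$ to $\Pi_{A'}$, then there are $\ell\in\Z_{2N}$ and $\varepsilon=\pm1$ with}
\[ux_i=x'_{\ell+\varepsilon i}\qquad\text{for all }i\in\Z_{2N},\]
where primes refer to $A'$. Indeed, on the edges leaving $0$ the definition reads $u\rho_0(a)=(\rho_0')^{\varepsilon}(ua)$, and we choose $\ell$ so that $x'_\ell=ux_0$.
\end{itemize}

\begin{prop}\label{prop:mult}
Let $v\geq2t^2$. If $1$ is the only multiplier of $\Pi_A$, then $\Aut(\Pi_A)=T$.
\end{prop}
\begin{proof}
By (F2) and the hypothesis, $T$ is its own normalizer in $\Aut(\Pi_A)$. Since $G=\Aut^+(\Pi_A)$ is normal in $\Aut(\Pi_A)$, it suffices to prove that $d=[G:T]$ equals $1$.

Let $T$ act by left multiplication on the $d$ cosets $\sigma T$, $\sigma\in G$. Suppose that $\sigma T$ is fixed by $\tau_a$ for some $a\in S$. Then $\tau_a$ lies in the abelian group $\sigma T\sigma^{-1}$. Every $\gamma$ in this group commutes with $\tau_a$, so it maps the oriented edge $(0,a)$ to $(\gamma(0),\gamma(0)+a)$, and (F1) gives $\gamma=\tau_{\gamma(0)}$. Hence $\sigma$ normalizes $T$, and $\sigma T=T$.

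Therefore the stabilizer of any coset other than $T$ is a subgroup of $\{\tau_g:g\in J\}$, and the length of its orbit is a multiple of $v/t=q$. The coset $T$ is fixed, so
\[d\equiv1\pmod q.\]
By (F1), $|G|=vd$ divides the number $v(v-t)$ of oriented edges. Write $v-t=de$. Reducing modulo $q$ shows that $q$ divides $e+t$. As $q\geq2t$, we get $e\geq q-t\geq t$, whence $d\leq(v-t)/t<q$. Thus $d=1$.
\end{proof}

\begin{ex}
The $\QH_3(3,3;3,3)$ over $\Z_{21}$ of \cite[Example 2.6]{C} gives
\[\rho_0=(1,2,-5,-6,3,-1,10,5,9,4,6,-10,8,-9,-2,-3,-4,-8).\]
If $u$ is a multiplier then, by (F3), the terms $u,2u,-5u$ are consecutive in one of the two directions. The first two terms force $u\in\{1,-4,5,10\}$, and the third leaves only $u=1$. Since $21\geq2\cdot3^2$, the full automorphism group is $\Z_{21}$.
\end{ex}

Next we show that a non-trivial multiplier moves at least half of the pairs $\{a,-a\}$.

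\begin{lem}\label{lem:half}
If $u\neq1$ is a multiplier of $\Pi_A$, then $ua=\pm a$ for at most $N/2$ entries $a$ of $A$.
\end{lem}
\begin{proof}
As $\omega_r$ is a permutation of $\E(A)$, it is enough to show that $a$ and $b=\omega_r(a)$ cannot both have this property. Suppose they do. The terms $a,-b$ are adjacent in the cycle $\rho_0$. By (F3) so are $ua,-ub$, and hence exactly one of the latter lies in $\E(A)$. Thus $(ua,-ub)$ is $(a,-b)$ or $(-a,b)$.

In the first case the map $i\mapsto\ell+\varepsilon i$ of (F3) fixes two consecutive indices, so it is the identity. Then $\mu_u$ fixes $1\in S$, contrary to $u\neq1$. In the second case $b$ is adjacent to $-a$, so by \eqref{eq:rho0} it equals $\omega_c(a)$ or $\omega_r^{-1}(a)$. But $b=\omega_r(a)$ is not in the column of $a$, and it differs from $\omega_r^{-1}(a)$ because $h\geq3$.
\end{proof}

From now on, let $B$ be a set of cells of an $m\times n$ array, $h\geq3$ in each row and $k\geq3$ in each column, with fixed compatible orderings $\alpha_r,\alpha_c$. If $S$ is the disjoint union of $\Omega$ and $-\Omega$, we denote by $\A(B,\Omega)$ the set of the $N!$ quasi-Heffter arrays with skeleton $B$ and set of entries $\Omega$. Finally, we put
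\[\eta_N=\frac{8N^2}{\lceil N/4\rceil!}.\]

\begin{thm}\label{thm:main}
Let $A$ be a uniformly random element of $\A(B,\Omega)$. If $v\geq2t^2$, then
\[\mathbb{P}\bigl(\Aut(\Pi_A)\neq T\bigr)\leq\eta_N.\]
In particular, for every fixed $t$ this probability is $O\left(\frac1{nk}\right)$.
\end{thm}
\begin{proof}
If $\Aut(\Pi_A)\neq T$ then, by Proposition \ref{prop:mult} and (F3), $\Pi_A$ has a multiplier $u\neq1$ and
\begin{equation}\label{eq:sym}
ux_i=x_{\ell+\varepsilon i}\qquad\text{for all }i\in\Z_{2N}
\end{equation}
for some $\ell$ and $\varepsilon$. At most $4N\phi(v)\leq8N^2$ triples $(u,\ell,\varepsilon)$ arise in this way. We fix one of them and count the arrays that satisfy \eqref{eq:sym}.

Each orbit on $S$ of the multiplicative group $\langle u,-1\rangle$ is a union of some of the $N$ pairs $\{a,-a\}$. By Lemma \ref{lem:half}, the number $f$ of orbits consisting of a single pair is at most $N/2$. So the total number of orbits is $s\leq f+(N-f)/2\leq3N/4$. Choose an element of $\Omega$ in each orbit.

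The cells of these $s$ elements determine $A$. Indeed, they give the indices of these elements, and the index of any $x$ gives that of $ux$ by \eqref{eq:sym} and that of $-x$ by Remark \ref{rem:index}. So they give the whole sequence $(x_i)$. Hence at most $N!/(N-s)!\leq N!/\lceil N/4\rceil!$ arrays satisfy \eqref{eq:sym}, and summing over the triples proves the bound.

For the last assertion, note that $\eta_N=O(1/N)$, and that if $v<2t^2$ then $N<t^2$, so the probability is trivially at most $t^2/N$.
\end{proof}

\begin{rem}
We have $\eta_N=N^{-(1/4+o(1))N}$, and in general only the constant $1/4$ can be improved. For infinitely many primes $v$, an array with $t=1$ and $\Aut(\Pi_A)\neq T$ is given in \cite{CM}. For its skeleton, orderings and entries the probability is at least $1/N!\geq N^{-N}$.
\end{rem}

To pass to non-zero sum arrays we condition, as in \cite{C}, using the following estimate of \cite{CDFP}.

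\begin{lem}\label{lem:nonzero}
A uniformly random element of $\A(B,\Omega)$ has a row or column with sum $0$ with probability at most
\[\delta=\frac{m}{N-h+1}+\frac{n}{N-k+1}\leq\frac3{2h+1}+\frac3{2k+1}\leq\frac67.\]
\end{lem}
\begin{proof}
Given the first $h-1$ entries of a row, the last is uniform among $N-h+1$ values, at most one of which makes the sum zero. Columns are similar, and a union bound gives $\delta$. The inequality $m/(mh-h+1)\leq3/(2h+1)$ is equivalent to $(m-3)(h-1)\geq0$, which holds since $m\geq k\geq3$. The second summand is bounded in the same way.
\end{proof}

\begin{thm}\label{thm:nonzero}
Let $A$ be uniformly random among the $\NH_t(m,n;h,k)$ in $\A(B,\Omega)$. If $v\geq2t^2$, then $\mathbb{P}(\Aut(\Pi_A)\neq T)\leq7\eta_N$. For every fixed $t$ this probability is $O\left(\frac1{nk}\right)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:nonzero}, we are conditioning the distribution of Theorem \ref{thm:main} on an event of probability at least $1/7$.
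\end{proof}

\section{Compatible Orderings}
To apply these theorems we need skeletons with compatible orderings. In \cite{C} they come from the solutions of the Crazy Knight's Tour Problem found in \cite{CDP}, for certain odd $n\geq k\geq3$, and Theorem \ref{thm:count} below applies to those. Since we may order each row and column in any cyclic way, a direct construction is also available. As in \cite{CDP}, it uses consecutive diagonals and reverses a column.

\begin{prop}\label{prop:orderings}
For all odd $n\geq k\geq3$, some set of cells of an $n\times n$ array, with $k$ cells in each row and column, has compatible orderings.
\end{prop}
\begin{proof}
For $j\in\Z_n$ and $0\leq i<k$, let $[j,i]$ be the cell in column $j$ and row $j+i$, and let $B$ consist of these cells. Consider the $k$-cycle $\pi=(0,2,4,\dots,k-1,k-2,\dots,3,1)$. Each difference $i-\pi(i)$ is $\pm1$ or $\pm2$, hence a unit modulo $n$. Define
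\[\alpha_r[j,i]=[j+i-\pi(i),\pi(i)],\qquad
\alpha_c[j,i]=\begin{cases}[j,\pi^{-1}(i)]&\text{if }j\neq0,\\ [0,\pi(i)]&\text{if }j=0.\end{cases}\]
Their orbits are the rows and the columns. Starting from $[0,i]$, the map $\alpha_c\circ\alpha_r$ visits all $n$ cells $[j,i]$, with $j$ advancing in steps of $i-\pi(i)$, and then moves to $[0,\pi^2(i)]$. Since $k$ is odd, $\pi^2$ is a $k$-cycle, so $\alpha_c\circ\alpha_r$ is an $nk$-cycle.
\end{proof}

\section{Non-isomorphic Embeddings}
We now bound the number of isomorphism classes from below. As in \cite[Proposition 5.5]{C}, an isomorphism between two embeddings whose group is $T$ must be affine. Letting $\Omega$ vary gains a factor $2^N$, and so we need not decide when two arrays give the same embedding.

\begin{thm}\label{thm:count}
Let $v\geq2t^2$. The arrays $\QH_t(m,n;h,k)$ with skeleton $B$ and orderings $\alpha_r,\alpha_c$ give at least
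\[(1-\eta_N)\,\frac{2^N}{4N}\cdot\frac{N!}{\phi(v)}\]
pairwise non-isomorphic biembeddings of $K_{q\times t}$ with full automorphism group $\Z_v$. The same holds for the arrays $\NH_t(m,n;h,k)$, with $1-\delta-\eta_N$ in place of $1-\eta_N$.
\end{thm}
\begin{proof}
Since $v$ and $t$ have the same parity, every solution of $x=-x$ lies in $J$. So there are $2^N$ choices of $\Omega$, and $2^NN!$ arrays with skeleton $B$. By Theorem \ref{thm:main}, a proportion at least $1-\eta_N$ of them have $\Aut(\Pi_A)=T$. By Lemma \ref{lem:nonzero}, a proportion at least $1-\delta-\eta_N$ have both this property and non-zero sums.

If $\Aut(\Pi_A)=\Aut(\Pi_{A'})=T$, any isomorphism from $\Pi_A$ to $\Pi_{A'}$ normalizes $T$. By (F2), after composing with a translation it becomes some $\mu_u$. By (F3) and Remark \ref{rem:index}, $A'$ is then determined by $A$ and a triple $(u,\ell,\varepsilon)$. So each isomorphism class comes from at most $4N\phi(v)$ of these arrays.
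\end{proof}

\begin{cor}\label{cor:count}
Fix $t\not\equiv0\pmod4$. Let $n\geq k\geq3$ be odd with $t\mid2nk$, and put $N=nk$ and $v=2N+t$. As $N\to\infty$, there are at least
\[(1-o(1))\,\frac{2^N}{4N}\cdot\frac{\left(\frac{v-t}2\right)!}{\phi(v)}\]
non-isomorphic Archdeacon biembeddings of $K_{\frac vt\times t}$ with full automorphism group $\Z_v$ and all face lengths divisible by $k$. With $1-\frac{2n}{nk-k+1}-o(1)\geq\frac17-o(1)$ as the first factor, we may also require all face lengths to exceed $k$ and, if $v$ is prime, to equal $kv$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:count} to the orderings of Proposition \ref{prop:orderings}, and read the face lengths from Remark \ref{rem:faces}. A non-zero sum has order $\lambda>1$, and $\lambda=v$ if $v$ is prime.
\end{proof}

For each such $t$ and each odd $k\geq3$ there are infinitely many admissible $n$, for instance the large odd multiples of the odd part of $t$. Since $2^N/(4N)\to\infty$, Corollary \ref{cor:count} contains the bounds of \cite[Theorems 5.7 and 5.8]{C}, as well as the bound $(1-o(1))(\frac{v-t}2)!/\phi(v)$ stated in the abstract of that paper.

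\end{document}
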